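\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Seifert fillings and essential twice-punctured tori: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Gordon and Zhang proved that, in a hyperbolic knot manifold other than the figure eight knot exterior, the slope of an essential twice-punctured torus lies within distance $5$ of every irreducible small Seifert filling slope. Their bound drops to $3$ for a fibre and to $4$ for a semi-fibre. We give a short proof of the whole theorem. Fibres and semi-fibres are treated by a rank estimate in a finite cover. The other cases follow from an Euler characteristic count on a singular planar surface. The count fails for just one configuration, which we identify with the magic manifold.
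\end{abstract}

\maketitle

\section{Introduction}

By a {\it hyperbolic knot manifold} we mean the compact core $M$ of an orientable, one-cusped hyperbolic $3$-manifold of finite volume. This paper concerns one case of the following conjecture from \cite{Go}.

\begin{conj}[Gordon]\label{conj}
The figure eight knot exterior is the only hyperbolic knot manifold with a Seifert filling slope and a toroidal filling slope at distance greater than $5$.
\end{conj}

Boyer, Gordon and Zhang reduced the conjecture to Seifert fillings which are irreducible and {\it small}, meaning fibred over some $S^2(a_1,a_2,a_3)$ with $a_i\geq1$ \cite{BGZ3}. They then argued according to the number of punctures of an essential punctured torus in $M$. One puncture is treated in \cite{BGZ3}, and three or more, apart from fibres and semi-fibres, in \cite{BGZ2}. The figure eight knot appears when there are two. Our purpose is to reprove their theorem for that case.

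\begin{thm}[{\cite[Theorem 1.2]{BGZ4}}]\label{main}
Let $F$ be an essential twice-punctured torus of boundary slope $\beta$ in a hyperbolic knot manifold $M$. Suppose that $M(\alpha)$ is irreducible and small Seifert. Then

$(1)$ $\Delta(\alpha,\beta)\leq3$ when $F$ is a fibre;

$(2)$ $\Delta(\alpha,\beta)\leq4$ when $F$ is a semi-fibre;

$(3)$ $\Delta(\alpha,\beta)\leq5$ when $F$ is non-separating and not a fibre;

$(4)$ when $F$ is separating and not a semi-fibre, either $\Delta(\alpha,\beta)\leq5$ or $M$ is the figure eight knot exterior.

\noindent In particular, $\Delta(\alpha,\beta)>5$ occurs only for the figure eight knot exterior.
\end{thm}

The only earlier proof we know of is the original one. It uses character varieties, a long case analysis of intersection graphs, the exceptional fillings of the $5$-chain link, and a further computer search. We need none of these, and we assume no result of \cite{BGZ4}. Three changes account for this.

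First, a fibre or semi-fibre determines a cyclic or dihedral cover of $M(\alpha)$ whose fundamental group has three generators. This leaves little room for cone points. A Heegaard genus version of the remark is applied to Montesinos branch sets in \cite[\S\S7--8]{BGZ4}, from which we also take the dihedral quotient and the fibrewise involution. We apply it to $M(\alpha)$ from the outset.

Second, in place of the singular torus of \cite{BCSZ} and \cite{BGZ2} we use a singular annulus running from the core of the filling to itself. Its two ends make the Euler characteristic inequality strict, which removes the borderline cases at distance $6$. The construction is modelled on the singular surfaces of Agol \cite{Ag} and Lackenby \cite{La}. Hoffman and Purcell \cite[Theorem 4.4]{HP} obtained an analogous strict inequality for slope lengths by another argument.

Third, we count on a finer cell structure, in the manner of the combinatorial Gauss--Bonnet arguments of \cite{La} and \cite{Wu}. The use of characteristic subsurfaces comes from \cite{BCSZ} and \cite{BGZ2}, and the red tiles from \cite[\S13]{BGZ4}. The idea of recognizing $M$ as a filling of a chain link comes from \cite[\S14]{BGZ4} and, before that, \cite{GL}. Here the $3$-chain link suffices, so that the only computer-assisted input is the classification of Martelli and Petronio \cite{MP}, which \cite{BGZ4} also uses.

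The results we quote are stated in \S\ref{sec:background}. Parts (1) and (2) of Theorem \ref{main} are proved in \S\ref{sec:bundles}. The count is set up in \S\ref{sec:count} and gives part (3) in \S\ref{sec:nonsep}. The exceptional configuration is identified in \S\ref{sec:eight}, and part (4) is proved in \S\ref{sec:untwisted} and \S\ref{sec:twisted}.

\section{Conventions and background material}\label{sec:background}

We keep the hypotheses of Theorem \ref{main} throughout. Let $b_1,b_2$ be the components of $\partial F$. We also view them as punctures in a torus $\widehat F$. Cutting $M$ along $F$ gives a manifold $X$ whose boundary consists of two copies $F^\pm$ of $F$ and two annuli $B_1,B_2\subset\partial M$. When $F$ separates, $X^\pm$ is the component containing $F^\pm$, and $F$ is a {\it semi-fibre} if both components are twisted $I$-bundles.

A twisted $I$-bundle with frontier $F$ determines a free, orientation-reversing involution $\iota$ of $F$. On $\widehat F$ it is a glide reflection, so
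\begin{equation}\label{mod2}
\iota\text{ acts trivially on }H_1(\widehat F;\Z/2).
\end{equation}

\subsection{Quoted results}
The first is a consequence of the orbifold theorem and the classification of involutions of lens spaces.

\begin{thm}[{\cite[Lemma 4.1]{BGZ3}}]\label{invariant}
An orientation-preserving involution of a small Seifert manifold which has a fixed point preserves a Seifert fibration over some $S^2(a_1,a_2,a_3)$, $a_i\geq1$.
\end{thm}

\begin{thm}[Gordon--Wu \cite{GW1}, \cite{GW2}]\label{GW}
Let $E$ be a hyperbolic $3$-manifold bounded by tori, and let $\gamma,\delta$ be slopes on one of them. Suppose that $E(\gamma)$ contains an essential annulus. If $E(\delta)$ is a solid torus, then $\Delta(\gamma,\delta)\leq2$. If $E(\delta)$ contains an essential annulus, then $\Delta(\gamma,\delta)\leq5$, and $\Delta(\gamma,\delta)\leq3$ unless $\partial E$ has exactly two components.
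\end{thm}

Let $N$ be the {\it magic manifold}, the exterior of the alternating $3$-chain link $6^3_1$, with the slope coordinates of \cite{MP}. The filling $N(1,2)$ is the figure eight knot exterior. The following can be read from Theorems 1.1 and 1.3 of \cite{MP}.

\begin{thm}[Martelli--Petronio]\label{MP}
$(1)$ If $\gamma\neq-3$, then $N(\gamma)$ is hyperbolic, is Seifert fibred, or has a trefoil exterior as a JSJ piece.

$(2)$ If $N(\gamma_1,\gamma_2)$ is hyperbolic and $N(\gamma_1,\gamma_2,\gamma)$ is small Seifert, then either $\{\gamma_1,\gamma_2\}=\{1,2\}$ or
$$\gamma\in\{\infty,-4,-3,-\tfrac52,-2,-\tfrac32,-1,-\tfrac12,0,1,2\}.$$
\end{thm}

An {\it arc} in $F$ is a path with endpoints on $\partial F$, not necessarily simple, taken up to proper homotopy. A {\it bigon} is a map of a square to $X$ which sends two opposite sides to essential arcs in $F^+\cup F^-$, and the other two, its {\it corners}, to spanning arcs of $B_1\cup B_2$. We need the enclosing property of the characteristic submanifold in the following form; compare \cite{BCSZ}.

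\begin{thm}[Jaco--Shalen \cite{JS}, Johannson \cite{Jo}]\label{window}
There is an $I$-bundle $W\subset X$, with horizontal boundary $\Phi=W\cap(F^+\cup F^-)$, such that

$(1)$ the components of $\Phi$ are $\pi_1$-injective and have negative Euler characteristic;

$(2)$ each component of $W$ has $B_1$ or $B_2$ as a vertical boundary annulus;

$(3)$ every bigon is homotopic through bigons to a vertical one in $W$.
\end{thm}

We enlarge $W$, if necessary, so that its fibration extends over no component of $X-W$. Let $\tau$ be the involution of $\Phi$ which exchanges the ends of the fibres. It reverses the boundary orientation, and the sides of a bigon have the form $x,\tau x$.

\subsection{Curves in $F$}
By a {\it curve} we mean an essential, non-peripheral, simple closed curve, up to isotopy. It {\it has a root on the $\epsilon$-side} if its copy in $F^\epsilon$ is a proper power in $X$.

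\begin{lemma}\label{roots}
No curve $c$ has roots on both sides. If $X^-$ is a twisted $I$-bundle, then $c$ and $\iota c$ do not both have roots on the $+$-side.
\end{lemma}

\begin{proof}
The roots do not lie in $\pi_1F$, since $c$ is simple. In either situation the normal form theorem for the splitting of $\pi_1M$ along $F$ would give two non-commuting roots of $c$. But centralizers of non-trivial elements of $\pi_1M$ are abelian.
\end{proof}

We represent curves and arcs by geodesics in a cusped hyperbolic metric on $F$, so that all intersection numbers $i(\cdot,\cdot)$ are realized at once. We write $F\setminus C$ for $F$ cut along $C$.

\begin{lemma}\label{pants}
Let $x$ be an essential arc in $F$.

$(1)$ Suppose that $x$ lies in a pair of pants $\Pi\subset F$ which a curve $\gamma$ crosses in $k$ arcs. Then $i(x,\gamma)\geq k$. If $\Pi$ has just one puncture and these arcs all end on one boundary curve, then $i(x,\gamma)\geq2k$.

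$(2)$ The arc $x$ lies in at most one pair of pants.

$(3)$ Suppose that $x$ misses distinct non-separating curves $c,c'$. If they are disjoint, they cut $F$ into two pairs of pants with one puncture each, and $x$ crosses every other curve. Otherwise they fill a one-holed torus, and $x$ lies in the complementary twice-punctured disk.
\end{lemma}

\begin{proof}
Cut $\Pi$ along one arc of $\gamma\cap\Pi$. Each puncture then lies in a once-punctured disk, so $x$ crosses that arc. In the second situation of (1) the arc separates $\Pi$ and both ends of $x$ lie on one side of it. This proves (1). Applying (1) to the boundary of a second pair of pants gives (2). The disjoint case of (3) also follows from (1), since any other curve enters both pairs of pants. If $c$ and $c'$ meet, the subsurface they fill and its complement both have negative Euler characteristic. The former is not a pair of pants, so it is a one-holed torus.
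\end{proof}

\section{Proof of Theorem \ref{main} when $F$ is a fibre or a semi-fibre}\label{sec:bundles}

\begin{prop}\label{bundles}
$\Delta(\alpha,\beta)\leq3$ if $F$ is a fibre, and $\Delta(\alpha,\beta)\leq4$ if $F$ is a semi-fibre.
\end{prop}

Write $\alpha=p\beta^*+q\beta$, where $\beta^*$ is dual to $\beta$ and $p=\Delta(\alpha,\beta)$. We assume that $p\geq4$ for a fibre and $p\geq5$ for a semi-fibre, and derive a contradiction.

\subsection{A rank estimate}
Let $Y$ be Seifert fibred over $S^2(a_1,a_2,a_3)$, so that
$$\pi_1Y=\langle x_1,x_2,x_3,h : h\text{ central},\ x_i^{a_i}h^{r_i}=x_1x_2x_3=1\rangle,\qquad\gcd(a_i,r_i)=1.$$
Let $\psi$ be an epimorphism from $\pi_1Y$ to a finite group $G$. Put $\overline G=G/\langle\psi(h)\rangle$, and let $o_i$ be the order of $x_i$ in $\overline G$.

\begin{lemma}\label{rank}
Suppose that $\ker\psi$ is generated by three elements. Then $\sum 1/o_i\geq1$, and $a_i=o_i$ whenever $|\overline G|/o_i\geq5$.
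\end{lemma}

\begin{proof}
Let $\mathcal B$ be the $\overline G$-cover of the base orbifold. Its fundamental group is a quotient of $\ker\psi$, so $H_1(\mathcal B)$ has three generators. Hence $\mathcal B$ has genus at most $1$, and the Riemann--Hurwitz formula gives the inequality. Over the $i$th cone point lie $|\overline G|/o_i$ points of order $a_i/o_i$. If a prime $\ell$ divides this order, then $H_1(\mathcal B;\Z/\ell)$ has dimension at least $|\overline G|/o_i-1$.
\end{proof}

\subsection{Reduction to a bundle}
Suppose first that $F$ is a fibre. Then $\pi_1M/\pi_1F=\Z$ and $\beta^*$ maps to $\pm2$. So the quotient of $\pi_1M(\alpha)$ by the image of $\pi_1F$ is $\Z/2p$. Put $M'=M$, $Y=M(\alpha)$ and $n=2p$.

Suppose next that $F$ is a semi-fibre. Then $\pi_1M/\pi_1F=\Z/2*\Z/2$ and $\beta^*$ generates the translation subgroup. We obtain an epimorphism $\psi$ from $\pi_1M(\alpha)$ to the dihedral group of order $2p$. Its kernel is the image of $\pi_1F$, which has three generators. The central element $\psi(h)$ is a rotation of order at most $2$. Hence exactly two of the $x_i$, say $x_1$ and $x_2$, map to reflections. The relation $x_1^{a_1}h^{r_1}=1$ now shows that $a_1$ is even, so $r_1$ is odd and $\psi(h)=1$. Lemma \ref{rank} gives $a_1=a_2=2$. The double cover $Y$ of $M(\alpha)$ determined by the rotation subgroup therefore fibres over $S^2(a_3,a_3)$ and has cyclic fundamental group. It is a filling of the $F$-bundle $M'$ which doubly covers $M$. Put $n=p$.

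In both cases $Y$ is an irreducible small Seifert filling of an $F$-bundle $M'$. From now on $\psi:\pi_1Y\to\Z/n$ denotes the quotient by the image of $\pi_1F$. Let $A\in SL_2(\Z)$ be the action of the monodromy on $H=H_1(\widehat F)$. For a semi-fibre the monodromy is the product of the two involutions $\iota$. By \eqref{mod2}, one of the following holds:
\begin{itemize}
\item[(F)] $n=2p\geq8$;
\item[(S)] $n=p\geq5$, the group $\pi_1Y$ is cyclic, and $A\equiv I\pmod2$.
\end{itemize}

\begin{lemma}\label{trace}
$|\tr A|\leq2$.
\end{lemma}

\begin{proof}
Otherwise $A$ has spectral radius $\lambda>2$. Put $B=A^{n/p}$ and $\Sigma=I+B+\dots+B^{p-1}$. Under the epimorphism $\pi_1M'\to H\rtimes_A\langle t\rangle$, each filling slope, suitably oriented, maps to an element $(vt^{n/p})^p=(\Sigma v)t^n$. Since $A^n-I=\Sigma(B-I)$, the map $\psi$ factors through an epimorphism
$$\pi_1Y\to(H/\Sigma H)\rtimes\Z/n.$$
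If $\mu$ is the eigenvalue of $B$ with $|\mu|>1$, then
$$|\det\Sigma|=|\mu|^{p-1}(1+\mu^{-1}+\dots+\mu^{1-p})^2\geq\lambda^{n-2}.$$
Here we use $\mu=\lambda^2$ in case (F), and $\lambda(1-\lambda^{-1})^2=|\tr A|-2\geq1$ in case (S). For $1\leq k\leq n/2$ we have $k\leq n-3$, so $0<|\det(A^k-I)|\leq\lambda^k+3<\lambda^{n-2}$. Thus $A^k$ acts non-trivially on $H/\Sigma H$. It follows that $\psi$ kills the centre of $\pi_1Y$. In particular $\pi_1Y$ is not cyclic, so we are in case (F), and $\overline G=\Z/n$.

Any two of the $x_i$ generate $\overline G$, so any two of the $o_i$ have least common multiple $n\geq8$. As $\sum1/o_i\geq1$, some $o_i$ equals $1$. Then $a_i=1$ by Lemma \ref{rank}, and $\pi_1Y$ is cyclic after all.
\end{proof}

\subsection{The involution}
The hyperelliptic involution of $F$ exchanges $b_1$ and $b_2$ and is central in the extended mapping class group. Applying it to each fibre gives an involution $\sigma$ of $M'$. The quotient is a solid torus $V_0$, with meridian $\bar\beta$ the image of $\beta$, and the branch set is a closed $4$-braid. This braid is pseudo-Anosov, so its exterior $E$ in $V_0$ is hyperbolic.

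The involution extends to $Y$. In case (F), $\partial M$ doubly covers $\partial V_0$, and we choose $\beta^*$ to cover a longitude $\bar\beta^*$. Then $\alpha$ maps to $2p\bar\beta^*+q\bar\beta$. The extension is free on the filling torus if $q$ is odd, and fixes its core if $q$ is even. In case (S), $\sigma$ is a lift of the involution of $M$ obtained by applying the hyperelliptic involution to each leaf of the semi-fibration. The latter acts as $-1$ on $H_1(\partial M)$. So $\sigma$ exchanges the two boundary tori of $M'$ together with their filling slopes.

Thus $\sigma$ is free on the filling tori, except in case (F) with $q$ even. When it is free there, $Y/\sigma=V_0(\bar\alpha)$ with $\Delta(\bar\alpha,\bar\beta)=n$, and $\psi$ is induced by the projection to this lens space.

\begin{lemma}\label{fix}
The fixed set of $\sigma$ is a union of fibres of a Seifert fibration of $Y$.
\end{lemma}

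\begin{proof}
Take the fibration given by Theorem \ref{invariant}. If $\sigma$ preserves the orientations of the fibres, then it fixes pointwise any fibre containing a fixed point, and we are done.

Otherwise $\sigma$ induces a reflection of the base. We claim that $|\overline G|\geq5$. Some regular fibre meets the fixed set and so projects to an arc in $Y/\sigma$. Hence $\psi(h)=0$ if $\sigma$ is free on the filling tori. If it is not free there, then $q$ is even and $p\geq5$. Since $\psi\sigma_*=\psi$, we have $2\psi(h)=0$, and so $|\overline G|\geq p$. This proves the claim.

We may assume that the reflection permutes the three marked points of the base. If it fixed each of them, it would negate each $x_i$, giving $|\overline G|\leq2$. So it exchanges two of them, say the first two. Then $x_1+x_2=0$ in $\overline G$, so $o_3=1$, and $a_3=1$ by Lemma \ref{rank}. The preimage of the mirror circle is therefore a Heegaard torus whose sides are exchanged by $\sigma$. The fixed set consists of parallel essential curves on this torus. If they were meridians of one side they would be meridians of both, and $Y$ would be reducible. So they are fibres of a Seifert fibration of $Y$.
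\end{proof}

\begin{proof}[Proof of Proposition \ref{bundles}]
Since $M$ is not Seifert fibred, Lemma \ref{fix} shows that $\sigma$ does not fix the core of a filling torus. Hence $\Delta(\bar\alpha,\bar\beta)=n$, and $E(\bar\alpha)$ is doubly covered by a Seifert manifold with boundary. So $E(\bar\alpha)$ is a solid torus or contains an essential annulus.

The manifold $E(\bar\beta)$ is a four-holed sphere bundle whose monodromy acts on slopes by $A$. By Lemma \ref{trace}, a power of the monodromy preserves an essential simple arc. The annulus theorem then gives an essential annulus in $E(\bar\beta)$.

By Theorem \ref{GW}, $n=5$ and the closed braid is connected. So we are in case (S). But $A\equiv I\pmod2$ means that the monodromy permutes the four branch points by a translation of $(\Z/2)^2$. The closed braid therefore has at least two components, a contradiction.
\end{proof}

\section{Singular planar surfaces and the basic count}\label{sec:count}

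For the rest of the paper we assume that $F$ is neither a fibre nor a semi-fibre and that $\Delta(\alpha,\beta)\geq6$.

\begin{lemma}\label{planar}
There are a compact, connected, planar surface $Q$ with $\chi(Q)<0$ and a map $f:(Q,\partial Q)\to(M,\partial M)$ such that

$(1)$ each component of $\partial Q$ maps to an essential loop in $\partial M$, and all but at most two map to multiples of $\alpha$;

$(2)$ no essential simple arc in $Q$ maps to a path homotopic, rel endpoints, into $\partial M$.
\end{lemma}

\begin{proof}
Let $V$ be the filling torus. If its core has finite order in $\pi_1M(\alpha)$, call a singular disk in $(M(\alpha),V)$ {\it good} when its boundary is non-trivial in $\pi_1V$. Good disks then exist.

If the core has infinite order, call a singular annulus in $(M(\alpha),V)$ {\it good} when it is $\pi_1$-injective and a spanning arc is not homotopic rel endpoints into $V$. These exist too. Indeed, $M(\alpha)$ is aspherical, so the fibre class $h$ is a non-trivial central element and $\pi_1V\neq\pi_1M(\alpha)$. If $h\notin\pi_1V$, use the commutation of $h$ with the core. If $h\in\pi_1V$, use its commutation with an element outside $\pi_1V$.

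By transversality, a good surface arises from a map $f:(Q,\partial Q)\to(M,\partial M)$ by capping off, with disks in $V$, all but one or two {\it distinguished} components of $\partial Q$. Choose $f$ with $|\partial Q|$ least. Then (1) holds.

Suppose that an arc $a$ violates (2). Homotope $f$ so that $f(a)\subset\partial M$, and cut $Q$ along $a$. If $a$ joins different components of $\partial Q$, they are not both distinguished, and we obtain a good surface with smaller $|\partial Q|$.

Otherwise we obtain two surfaces $Q',Q''$. Each has one new boundary component and fewer boundary components than $Q$. Suppose that one of them, say $Q''$, contains no uncut distinguished component. Its new boundary component is then null-homotopic in $M(\alpha)$. If this loop is non-trivial in $\pi_1V$, then $Q''$ gives a good disk. If it is trivial, then $Q''$ can be replaced by a disk in $V$, and $Q'$ gives a good surface. Suppose finally that each of $Q',Q''$ contains an uncut distinguished component. Then our annulus consists of two annuli joined inside $V$, and one of the two is good.

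Each case contradicts minimality, so (2) holds. Since $M$ is boundary-irreducible and acylindrical, (1) and (2) imply that $\chi(Q)<0$.
\end{proof}

We shall intersect $f$ with a $2$-complex $Z$. Let $Z_0$ be $F$ or two parallel copies of $F$. Let $\mathcal U$ be a union of disjoint solid tori in the interior of $M$, each meeting $Z_0$ in annuli which lie in its boundary and are essential in $Z_0$. The {\it valency} of such a solid torus is the number of times its meridian crosses these annuli. Put $Z=Z_0\cup\partial\mathcal U$. We call $Z$ {\it admissible} in either of two situations:
\begin{itemize}
\item $Z=F$;
\item each component of $\mathcal U$ has valency at least $3$, and the other pieces of $M$ cut along $Z$ are $I$-bundles which meet $Z_0$ in their horizontal boundaries.
\end{itemize}

The singular curves of $Z$ divide it into surfaces, its {\it strata}. If $f$ is transverse to $Z$, then $f^{-1}(Z)$ is a graph, possibly with circle components, whose interior vertices are trivalent. It cuts $Q$ into {\it tiles} and $\partial Q$ into arcs, the {\it corners}, and possibly circles. A {\it side} of a tile $T$ is an arc component of the part of $\partial T$ which maps to $Z_0$. Let $n(T)$ be the number of sides. We call $T$ {\it flat} if it is a disk with two sides. A tile mapped into $\mathcal U$ is {\it red}, and its sides are {\it red edges}. A disk tile in an $I$-bundle has an even number of sides, because it lifts to a product.

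\begin{lemma}\label{taut}
Let $Z$ be admissible. After a homotopy of $f$, the following hold.

$(1)$ $f(\partial Q)$ meets $\partial Z_0$ minimally, and each edge of $f^{-1}(Z)$ maps to an essential path in its stratum.

$(2)$ Each disk tile has at least two sides, and each red disk tile has at least three.
\end{lemma}

\begin{proof}
Make $f(\partial Q)$ and $\partial Z_0$ geodesic and transverse in a flat metric on $\partial M$. Keeping $f|\partial Q$ fixed, minimize first the number of vertices of $f^{-1}(Z)$ and then the number of circles.

Suppose that an edge joining two interior vertices is inessential. A disk neighbourhood of it can be homotoped into a tubular neighbourhood of the singular curve, with its boundary missing the stratum of the edge. That boundary does not link the curve, so the disk can be pushed off the curve. This removes two vertices, which is impossible.

Next, no arc of $f^{-1}(F)$ is inessential in $Q$. An outermost such arc would give a path in $F$ homotopic to a spanning arc of some $B_i$. Then $b_1$ would be conjugate to $b_2^{\pm1}$ in $\pi_1F$, which is false. Lemma \ref{planar}(2) now shows that edges with both ends on $\partial Q$ are essential. This proves (1), and also excludes disk tiles with one side.

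The boundary of a disk tile with no sides is null-homotopic in $Z_0$ or in an annular stratum. By (1) it has no vertices, so it could be removed by a homotopy. Finally, by (1) the boundary of a red disk tile runs monotonically across the annuli of $\partial\mathcal U$. It is therefore a non-zero multiple of a meridian and has at least three sides.
\end{proof}

We always take $f$ as in Lemma \ref{taut}. In particular, the number of red edges on an arc of $f^{-1}(Z_0)$ is its intersection number with the cores of the annuli $Z_0\cap\mathcal U$.

\begin{defn}\label{value}
A corner of a disk tile with $n$ sides receives $6(n-2)/n$, and a corner of any other tile receives $4$. In addition, each red edge on an arc of $f^{-1}(Z_0)$ gives $1$ at each end of that arc, to the corner on the opposite side of $Z_0$ from the red tile. The sum received by a corner is its {\it value}.
\end{defn}

Thus corners of non-flat tiles have value at least $2$. They have value at least $3$ unless the tile is a triangle. Let $\kappa$ be the number of points in which $f(\partial Q)$ meets one copy of $F$.

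\begin{prop}\label{count}
The total value of the corners is less than $\kappa$.
\end{prop}

\begin{proof}
Give a tile $T$ the area $6(n(T)-2\chi(T))$. Cutting a surface along an arc adds $1$ to its Euler characteristic and $2$ to its number of sides. So the total area is $-12\chi(Q)=12v$, where $v=|\partial Q|-2$. Every tile has non-negative area, at least the amount it gives to its own corners. A red tile has area at least $2n(T)$, by Lemma \ref{taut}(2). Hence the total value is at most $12v$.

At least $v$ components of $\partial Q$ map to non-zero multiples of $\alpha$, and each contributes at least $2\Delta(\alpha,\beta)\geq12$ to $\kappa$. We are therefore done unless the total value is exactly $12v$ and the other two components miss $f^{-1}(F)$. Equality forces every red edge to lie on an arc of $f^{-1}(Z_0)$, and every non-disk tile to be an annulus with no sides. The boundary of such an annulus then has no vertices, so its neighbours are again non-disk tiles. There is at least one such annulus, namely a tile containing a whole component of $\partial Q$. Hence all tiles are such annuli and $\chi(Q)=0$, a contradiction.
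\end{proof}

\section{Proof of Theorem \ref{main} when $F$ is non-separating}\label{sec:nonsep}

Part (3) of the theorem is the first assertion of the next proposition. The other assertions prepare for part (4).

\begin{prop}\label{structure}
The surface $F$ separates $M$. For each sign $\epsilon$, either $X^\epsilon$ is a twisted $I$-bundle or the following hold:

$(1)$ $\Phi\cap F^\epsilon=F\setminus C^\epsilon$, where $C^\epsilon$ consists of one or two distinct non-separating curves;

$(2)$ the closure of $X^\epsilon-W$ consists of solid tori of valency at least $3$;

$(3)$ each curve of $C^\epsilon$ has a root on the $\epsilon$-side.
\end{prop}

In this section $Z=F$, so flat tiles are bigons. The corners along $\partial Q$ lie alternately in $B_1$ and $B_2$. If all those in one $B_i$ had value at least $2$, Proposition \ref{count} would fail. Hence each $B_i$ contains a corner of a bigon, and
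\begin{equation}\label{both}
B_1\cup B_2\subset W.
\end{equation}

\begin{lemma}\label{tori}
If $(F^+\cup F^-)-\Phi$ consists of annuli, then the closure $U$ of each component of $X-W$ is a solid torus of valency at least $3$. If $U$ contains at most two of these annuli, their cores are proper powers in $\pi_1U$.
\end{lemma}

\begin{proof}
A component of $\partial U$, pushed slightly into $U$, is a torus carrying a loop which is essential in $M$. It therefore bounds a solid torus or a collar of $\partial M$. That region has abelian fundamental group, so it misses the connected set $F\cup W\cup\partial M$. Hence $U$ is a solid torus.

Valency $1$ is impossible: a meridian disk of $U$ and a vertical rectangle in $W$ would homotope a spanning arc of some $B_i$ into $F$, which was excluded in the proof of Lemma \ref{taut}. With valency $2$, the fibration of $W$ would extend over $U$. The last assertion holds because the valency is the number of annuli times their winding number.
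\end{proof}

\begin{lemma}\label{coherent}
The annuli $B_i$ do not join $F^+$ to $F^-$.
\end{lemma}

\begin{proof}
Suppose that they do. Then $W$ is a product, and $\tau$ gives a homeomorphism $\varphi:\Phi^+\to\Phi^-$, where $\Phi^\pm=\Phi\cap F^\pm$ are regarded as subsurfaces of $F$. Every disk tile has an even number of sides, so corners of non-flat tiles have value at least $3$. By Proposition \ref{count}, some three consecutive corners belong to bigons. The middle bigon gives an essential arc $x$ such that both $x$ and $\varphi x$ lie in $\Phi^+$ and in $\Phi^-$.

We define a subsurface $R\subset\Phi^+$ which consists of one or two pairs of pants and contains $\partial F$, $x$ and $\varphi x$. If $\Phi^+$ consists of pairs of pants, take $R=\Phi^+$ and use \eqref{both}. Otherwise $\Phi^+$ is connected with Euler characteristic $-2$. Since $F$ is not a fibre, $\Phi^\pm=F\setminus c^\pm$ for non-separating curves $c^\pm$. By Lemma \ref{tori}, $c^\pm$ has a root on the $\pm$-side, so $c^+\neq c^-$ by Lemma \ref{roots}. Lemma \ref{pants}(3) now supplies $R$.

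Both $R$ and $\varphi(R)$ contain $\varphi x$, so they share a pair of pants by Lemma \ref{pants}(2). This pair of pants is all of $R$ or is the complement of the other one. Hence $\varphi(R)=R$, and a power of $\varphi$ is isotopic to the identity on $R$. This gives a non-trivial element of $\pi_1M$ which centralizes a non-abelian free group, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
By Lemma \ref{coherent} and \eqref{both}, for each $\epsilon$ some component $W^\epsilon$ of $W$ contains an annulus $B_i$ with boundary $\partial F^\epsilon$. Its horizontal boundary lies in $F^\epsilon$ and doubly covers its base. That boundary therefore has Euler characteristic $-2$, and its complement in $F^\epsilon$ consists of annuli. Each component of $\Phi$ meets $\partial F$, so the cores $C^\epsilon$ of these annuli are non-separating. They are distinct, and there are at most two of them.

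Lemma \ref{tori} applies. Each solid torus has connected boundary, which lies in $F^\epsilon\cup W^\epsilon$ for a single $\epsilon$. Hence $X$ is disconnected. If $C^\epsilon$ is empty, then $X^\epsilon=W^\epsilon$ is a twisted $I$-bundle. Otherwise (1), (2) and (3) hold.
\end{proof}

\section{Recognition of the figure eight knot exterior}\label{sec:eight}

\subsection{Slopes}\label{slopes}
Let $c$ be a non-separating curve. Let $\tau$ be a free, orientation-reversing involution of the four-holed sphere $F\setminus c$ which exchanges $b_1$ and $b_2$. The quotient is a two-holed projective plane. We may therefore identify $F\setminus c$ with the quotient of $\R^2-\Z^2$ by the half-turns about lattice points, in such a way that
$$b_1=(0,0),\qquad b_2=(1,1),\qquad\tau(\xi,\eta)=(\xi+1,1-\eta).$$
Curves in $F\setminus c$, and simple arcs joining distinct boundary components, then have slopes. We use the following standard facts.
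\begin{itemize}
\item $\tau$ changes the sign of each slope. A curve isotopic to its image doubly covers a curve in the quotient.
\item A simple arc from $b_1$ to $b_2$ has slope $u/v$ with $uv$ odd. A curve separating $b_1$ from $b_2$ has slope $u/v$ with $uv$ even.
\item Two simple arcs whose slopes have distance $\delta>0$, and which share $j$ boundary components, cross $(\delta-j)/2$ times.
\item A mapping class is determined by its action on slopes and on boundary components. In particular, $\tau$ is determined by one pair of distinct slopes which it exchanges.
\end{itemize}

\subsection{The exceptional configuration}
\begin{defn}\label{standard}
We call $(M,F)$ {\it standard} if, possibly after exchanging the two signs, the following hold.

(1) Each $X^\epsilon$ is the union of a solid torus $U^\epsilon$ and an $I$-bundle containing $X^\epsilon\cap\partial M$, with horizontal boundary $F\setminus c^\epsilon$ and involution $\tau_\epsilon$. The curves $c^+$ and $c^-$ cross once.

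(2) If $s$ is the simple arc from $b_1$ to $b_2$ which misses $c^+\cup c^-$, then $i(\tau_-s,c^+)=i(\tau_+s,c^-)=1$.

(3) For one of the two halves $e$ into which $c^+$ cuts $\tau_-s$, the arc $\tau_+e$ can be properly homotoped in $F\setminus c^+$ to miss $c^-$.
\end{defn}

\begin{prop}\label{eight}
If $(M,F)$ is standard, then $M$ is the figure eight knot exterior.
\end{prop}

\begin{proof}
We first show that the data $(c^\pm,\tau_\pm)$ are unique up to homeomorphism and isotopy. In $F\setminus c^\epsilon$, the arcs $s$ and $c^{-\epsilon}$ have the same slope $u/v$, and $i(\tau_\epsilon s,c^{-\epsilon})=|uv|$. By (2) this slope is $\pm1$, so $s$ and $\tau_\epsilon s$ have disjoint interiors. Thus $\widehat F\setminus(c^+\cup c^-)$ is a square, and $s\cup\tau_-s$ is an embedded path which joins two opposite sides and passes through both punctures. This picture is unique, and it determines $\tau_-$.

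In $F\setminus c^+$, let $r=\pm1$ be the slope of $s$ and $\rho$ that of $e$. Since $e$ misses $s$ and $\tau_+e$ misses $c^-$, both $\rho$ and $-\rho$ have distance $1$ from $r$. Hence $\rho\in\{0,\infty\}$. So $\tau_+$ exchanges $r$ with a slope at distance $2$ from $r$ and distance $1$ from $\rho$. There are two such slopes. They are exchanged by the reflection of the square in $s\cup\tau_-s$, which preserves the rest of the picture. This proves uniqueness.

The following model satisfies the conditions, so we may use it:
$$\widehat F=\R^2/\Z^2,\quad b_1=(\tfrac14,\tfrac14),\quad b_2=(\tfrac34,\tfrac34),\quad c^+=\{\eta=0\},\quad c^-=\{\xi=0\},$$
$$\tau_+(\xi,\eta)=(\xi+\tfrac12,1-\eta),\qquad\tau_-(\xi,\eta)=(1-\xi,\eta+\tfrac12).$$

Let $N_0$ be the exterior in $M$ of the cores of $U^+$ and $U^-$. It is $F\times I$ with the two $I$-bundles attached. We compute its fundamental group at $o=(\frac12,\frac12)$. Let $m_i$ be the anticlockwise loop about $b_i$, joined to $o$ by a straight segment. Let $a$ and $b$ be the loops in the bases of the two bundles given by the segments from $o$ to $\tau_+o$ and to $\tau_-o$. Then $a^2$ and $b^2$ are the horizontal and vertical loops at $o$. The bundles give the relations $am_1a^{-1}=m_2^{-1}=bm_1b^{-1}$. The square $[\frac12,\frac32]^2$ gives $m_2^{-1}a^2b^2m_1^{-1}a^{-2}b^{-2}=1$. Eliminating $m_2$ and writing $m=m_1$, we obtain
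$$\pi_1N_0=\langle a,b,m:[a^{-1}b,m]=[ab^2,a^2m]=1\rangle.$$
Put $\zeta=a^{-1}b$ and pass to the generators $x=m\zeta^{-1}$, $w=m\zeta^{-2}$, $y=(\zeta a\zeta)^{-1}m$. The first relation becomes $[x,w]=1$. Moreover $ab^2=a^2my^{-1}$ and $a^2m=xy^{-1}wy^{-1}x$. Replacing $w$ by $z=xy^{-1}w$ gives
\begin{equation}\label{group}
\pi_1N_0=\langle x,y,z:[x,yx^{-1}z]=[y,zy^{-1}x]=1\rangle.
\end{equation}

In the alternating diagram of the $3$-chain link, the $i$th component has an arc $x_i$ passing over the next component and an arc $y_i$ passing over the previous one. The Wirtinger relations are $y_i=x_{i-1}x_ix_{i-1}^{-1}=y_{i+1}^{-1}x_iy_{i+1}$, with indices modulo $3$. Eliminating the $y_i$ leaves the three relations $[x_i,x_{i+1}x_i^{-1}x_{i-1}]=1$, one of which is redundant. So \eqref{group} presents $\pi_1N$. The manifold $N_0$ is irreducible and bounded by tori, and every $\Z^2$ in $\pi_1N$ is peripheral. By Waldhausen's theorem \cite[Corollary 6.5]{Wa}, $N_0\cong N$.

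The torus $\widehat F$ cuts $N_0(\beta)$ into two Seifert manifolds, each over an annulus with one cone point of order $2$. Their fibres $c^+$ and $c^-$ cross once. By Theorem \ref{MP}(1), $\beta=-3$. Every slope listed in Theorem \ref{MP}(2) is within distance $5$ of $-3$. Since $\Delta(\alpha,\beta)\geq6$, we conclude that $M=N(1,2)$.
\end{proof}

It remains to prove that $(M,F)$ is standard. If neither side of $F$ is a twisted $I$-bundle, let $J=F\times I$ be a collar inserted between $X^+$ and $X^-$. Otherwise choose the notation so that $X^-$ is the twisted $I$-bundle, and put $J=X^-$. Let $Z_0$ be the frontier of $J$, and let $\mathcal U$ be the union of the solid tori of Proposition \ref{structure}. The resulting complex $Z$ is admissible.

Call a tile or corner {\it middle} if it maps to $J$, and {\it white} if it maps to one of the other $I$-bundles. Middle and white corners alternate along $\partial Q$, and every corner of a non-flat tile has value at least $3$.

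\section{Completion of the proof when neither side is a twisted $I$-bundle}\label{sec:untwisted}

\begin{prop}\label{untwisted}
If neither $X^+$ nor $X^-$ is a twisted $I$-bundle, then $(M,F)$ is standard.
\end{prop}

\begin{proof}
Write $\tau_\epsilon$ for $\tau$ on $F\setminus C^\epsilon$. There are $\kappa$ middle corners. The two sides of a flat middle tile represent the same essential arc $x$ in $F$, and its corners have value $i(x,C^+)+i(x,C^-)$. Call a middle corner {\it empty} if its value is $0$. Say that a corner has a {\it surplus} if it is middle with value at least $2$, or white with value at least $1$. By Proposition \ref{count},
\begin{equation}\label{nomatch}
\text{there are more empty corners than corners with a surplus.}
\end{equation}

In particular some essential arc misses $C^+\cup C^-$. By Lemma \ref{roots}, $C^+$ and $C^-$ have no curve in common. Lemma \ref{pants}(3) then shows that each $C^\epsilon$ is a single curve $c^\epsilon$.

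Suppose that for some $\epsilon$,
\begin{equation}\label{twice}
i(\tau_\epsilon x,c^{-\epsilon})\geq2\quad\text{for every essential arc $x$ missing $c^+\cup c^-$.}
\end{equation}
Given an empty corner, consider the adjacent white corner in $X^\epsilon$. If its tile is not flat, it has a surplus. If its tile is flat, the middle corner beyond it has a surplus, by \eqref{twice} when that middle tile is flat. This assignment is injective, contrary to \eqref{nomatch}. So \eqref{twice} fails for both signs.

Suppose that $c^+$ and $c^-$ are disjoint. Then $\tau_-c^+\neq c^+$, since otherwise $c^+$ would have roots on both sides. If $x$ misses $c^+\cup c^-$, then $\tau_-x$ lies in a pair of pants cut from $F\setminus c^-$ by $\tau_-c^+$. The curve $c^+$ crosses this pair of pants in arcs ending on $\tau_-c^+$. Lemma \ref{pants}(1) gives \eqref{twice}, a contradiction.

Hence $c^+$ and $c^-$ cross $d\geq1$ times and fill the complement of a twice-punctured disk $D$. Let $s$ be the simple arc joining the punctures in $D$, and let $u/v$ be its slope in $F\setminus c^\epsilon$. In that surface $c^{-\epsilon}$ consists of $d$ arcs of slope $u/v$, so it crosses $\tau_\epsilon D$ in $d|uv|$ arcs. Since \eqref{twice} fails, Lemma \ref{pants}(1) gives $d|uv|=1$. Thus conditions (1) and (2) of Definition \ref{standard} hold. Moreover, $i(\tau_\epsilon x,c^{-\epsilon})\geq1$ for every essential arc $x\subset D$, with equality only for $x=s$.

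By \eqref{nomatch}, there is an empty corner from which we can travel along $\partial Q$ to the next empty corner without meeting a surplus. Every tile on the way is flat. Exchanging signs if necessary, suppose that the first white corner lies in $X^-$. The next middle corner has value exactly $1$, so its arc is $\tau_-s$. The white tile after it has as its sides a half $e$ of $\tau_-s$ and the arc $\tau_+e$. The arc of the following middle tile therefore begins with $\tau_+e$ and then crosses $c^+$. Its corner has no surplus, so this arc misses $c^-$. This is condition (3).
\end{proof}

\section{Completion of the proof when $X^-$ is a twisted $I$-bundle}\label{sec:twisted}

\begin{prop}\label{twisted}
If $X^-$ is a twisted $I$-bundle, then $(M,F)$ is standard.
\end{prop}

We assume that $(M,F)$ is not standard. Write $C=C^+$ and $\tau=\tau_+$, and denote the involution $\iota$ of $X^-$ by a bar. There are now $\kappa/2$ middle corners. We shall redistribute the values so that each middle corner has at least $2$ and no corner is negative, contradicting Proposition \ref{count}.

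A flat middle tile has sides $x$ and $\bar x$, and each of its corners has value $i(x,C)+i(x,\overline C)$. Call an essential arc $x$ {\it short} if $i(x,C)=0$ and $i(x,\overline C)\leq1$. If this value is $1$ the tile has one short side, and if it is $0$ the tile has two. By Proposition \ref{count}, a short arc exists.

By Lemma \ref{roots}, $C$ and $\overline C$ have no curve in common. If $C$ had two curves, a short arc would cross both curves of $\overline C$, by Lemma \ref{pants}(3). So $C$ is a single curve $c$, and $\bar c\neq c$. Put $d=i(c,\bar c)$. It is even, by \eqref{mod2}.

\begin{lemma}\label{grid}
Suppose that $d>0$, and let $x$ be short. Then $\widehat F$ can be identified with $\R^2/\langle(d,0),(1,1)\rangle$ so that $c=\{\eta\in\Z\}$, $\bar c=\{\xi\in\Z\}$, the arc $x$ is the segment joining the punctures $(\frac12,\frac12)$ and $(\frac32,\frac12)$, and $\bar x$ is the segment from $(\frac32,\frac12)$ to $(\frac32,\frac32)$.
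\end{lemma}

\begin{proof}
Use an $\iota$-invariant metric on $F$. No essential arc misses $c\cup\bar c$. Otherwise the twice-punctured disk of Lemma \ref{pants}(3), which has odd Euler characteristic, would be invariant under the free involution $\iota$. So each puncture lies in a once-punctured disk of $F\setminus(c\cup\bar c)$, and $x$ crosses $\bar c$ exactly once. A loop in $\widehat F-c$ meets $\bar c$ an even number of times, so $x$ joins $b_1$ to $b_2$.

Each of $x$ and $\bar x$ consists of a ray in each of the two punctured disks. Hence $x\cup\bar x$ is a simple closed curve in $\widehat F$ which crosses each of $c$ and $\bar c$ once. In the complementary annulus, $c$ and $\bar c$ are spanning arcs in minimal position, so their $d$ crossings all have the same sign. This is the configuration described.
\end{proof}

\begin{lemma}\label{long}
If $x$ is short, then $i(\tau x,\bar c)\geq\max\{3,d-1\}$.
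\end{lemma}

\begin{proof}
Suppose first that $d=0$. Then $\bar c$ separates $b_1$ from $b_2$ in $F\setminus c$, so it has slope $u/v$ with $uv$ even. By Lemma \ref{roots}, $\tau\bar c\neq\bar c$. Hence $uv\neq0$ and $\max\{|u|,|v|\}\geq2$. If $x$ misses $\bar c$, it lies in a pair of pants which $\tau\bar c$ crosses in $2|uv|\geq4$ arcs, and Lemma \ref{pants}(1) applies. If $x$ crosses $\bar c$ once, it lifts to a path in the plane of \S\ref{slopes} from $(0,0)$ to a point $(k,l)$ with $kl$ odd. Counting the lifts of $\bar c$ and $\tau\bar c$ which separate these points gives
$$1+i(\tau x,\bar c)=i(x,\bar c)+i(x,\tau\bar c)\geq|uk-vl|+|uk+vl|\geq4.$$

Now suppose that $d>0$. The loop $x\cup\tau x$ in the annulus $\widehat F-c$ doubly covers a one-sided loop in the quotient M\"obius band. It is therefore homologous to an odd multiple of $c$. So $1+i(\tau x,\bar c)$ is even and at least $d$. The lemma follows unless $d=2$ and $i(\tau x,\bar c)=1$.

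In that case use the coordinates of Lemma \ref{grid}. The arc $\tau x$ differs from $x$, so it is the other horizontal segment joining the punctures. By \S\ref{slopes}, $\tau$ is isotopic to $(\xi,\eta)\mapsto(\xi+1,1-\eta)$, which exchanges the two halves of $\bar x$. Let $c^-$ be the line $\xi-\eta=\frac32$. It is the core of the annulus $\widehat F-(x\cup\bar x)$, so it can be taken to be $\iota$-invariant. Then $X^-$ is the union of an $I$-bundle with horizontal boundary $F\setminus c^-$ and an $I$-bundle over a M\"obius band, which is a solid torus. The curve $c^-$ crosses $c$ once, crosses $\tau x$ once, and misses $x$ and $\bar x$. So Definition \ref{standard} holds with $c^+=c$, $s=x$ and $\tau_-=\iota$, contrary to our assumption.
\end{proof}

Call an arc {\it long} if it has the form $\tau x$ with $x$ short. A long arc misses $c$.

\begin{lemma}\label{quad}
If all four sides of a four-sided middle disk tile miss $c$, then no two adjacent sides are long.
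\end{lemma}

\begin{proof}
Let the sides be $x_1,\dots,x_4$ in order, and suppose that $x_1$ and $x_2$ are long. Lift the tile to the universal cover $\widetilde F\times I$ of $J$ and project it to $\widetilde F$. We obtain a closed chain of four geodesics, covering $x_1,\bar x_2,x_3,\bar x_4$. The second and fourth miss the lifts of $\bar c$, and the first and third miss the lifts of $c$. So the $k=i(x_1,\bar c)$ lifts of $\bar c$ which cross the first geodesic separate the second from the fourth. Likewise the $l=i(x_2,\bar c)$ lifts of $c$ which cross the second separate the first from the third. Each of the $k$ lifts therefore crosses each of the $l$ lifts. In particular $d>0$.

These lines bound a grid of $(k-1)\times(l-1)$ compact cells. No further lift of $c$ or $\bar c$ enters a cell, since it would separate two consecutive lines of one family and so belong to that family. Thus the grid develops to a block of unit squares without punctures in the plane of Lemma \ref{grid}. Give the square $[i,i+1]\times[j,j+1]$ the index $i-j$ modulo $d$. The block realizes $k+l-3$ consecutive indices, and $k+l-3\geq d-1$ by Lemma \ref{long}. But the squares of indices $0$ and $1$ are punctured, a contradiction.
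\end{proof}

\begin{proof}[Proof of Proposition \ref{twisted}]
For each short side $x$ of a flat middle tile, transfer $1$ to that tile at each end of $x$, as follows. If the white tile across $x$ is not flat, take it from the adjacent white corner. If the white tile is flat, its other side $\tau x$ is a long side of a middle tile, and we take it from the corner of that tile at the corresponding end. Flat middle tiles with a short side now have value $2$ at each corner. We check the tiles which pay, noting that a corner pays at most twice.

A corner of a non-flat white tile starts with at least $3$ and remains positive. A flat middle tile with a long side starts with at least $3$ at each corner, by Lemma \ref{long}. Its other side crosses $c$ and so is not long, and each corner keeps at least $2$. A non-flat middle tile which is not a four-sided disk starts with at least $4$ at each corner, and again keeps at least $2$.

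Finally consider a four-sided middle disk with $j$ long sides and $j'$ sides which cross $c$. Its corners keep a total of at least $12+2j'-2j$. By Lemma \ref{quad}, either $j\leq2$, or $j=3$ and $j'=1$. The total is therefore at least $8$, and we share it equally among the four corners.

The total value is thus at least $\kappa$, contrary to Proposition \ref{count}.
\end{proof}

Part (4) of Theorem \ref{main} follows from Propositions \ref{eight}, \ref{untwisted} and \ref{twisted}. Parts (1) and (2) are Proposition \ref{bundles}, and part (3) is contained in Proposition \ref{structure}.

\begin{thebibliography}{BCSZ}

\bibitem[Ag]{Ag} I. Agol, {\it Bounds on exceptional Dehn filling}, Geom. Topol. {\bf 4} (2000), 431--449.

\bibitem[BCSZ]{BCSZ} S. Boyer, M. Culler, P. B. Shalen and X. Zhang, {\it Characteristic subsurfaces and Dehn filling}, Trans. Amer. Math. Soc. {\bf 357} (2005), 2389--2444.

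\bibitem[BGZ2]{BGZ2} S. Boyer, C. McA. Gordon and X. Zhang, {\it Characteristic submanifold theory and toroidal Dehn filling}, Adv. Math. {\bf 230} (2012), 1673--1737.

\bibitem[BGZ3]{BGZ3} S. Boyer, C. McA. Gordon and X. Zhang, {\it Dehn fillings of knot manifolds containing essential once-punctured tori}, Trans. Amer. Math. Soc. {\bf 366} (2014), 341--393.

\bibitem[BGZ4]{BGZ4} S. Boyer, C. McA. Gordon and X. Zhang, {\it Dehn fillings of knot manifolds containing essential twice-punctured tori}, arXiv:2004.04219.

\bibitem[Go]{Go} C. McA. Gordon, {\it Dehn filling: a survey}, Knot Theory, Banach Center Publ. {\bf 42} (1998), 129--144.

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, {\it Non-integral toroidal Dehn surgeries}, Comm. Anal. Geom. {\bf 12} (2004), 417--485.

\bibitem[GW1]{GW1} C. McA. Gordon and Y.-Q. Wu, {\it Annular Dehn fillings}, Comment. Math. Helv. {\bf 75} (2000), 430--456.

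\bibitem[GW2]{GW2} C. McA. Gordon and Y.-Q. Wu, {\it Annular and boundary reducing Dehn fillings}, Topology {\bf 39} (2000), 531--548.

\bibitem[HP]{HP} N. R. Hoffman and J. S. Purcell, {\it Geometry of planar surfaces and exceptional fillings}, Bull. London Math. Soc. {\bf 49} (2017), 185--201.

\bibitem[JS]{JS} W. Jaco and P. B. Shalen, {\it Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. {\bf 21} (1979), no. 220.

\bibitem[Jo]{Jo} K. Johannson, {\it Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. {\bf 761}, Springer, 1979.

\bibitem[La]{La} M. Lackenby, {\it Word hyperbolic Dehn surgery}, Invent. Math. {\bf 140} (2000), 243--282.

\bibitem[MP]{MP} B. Martelli and C. Petronio, {\it Dehn filling of the ``magic'' $3$-manifold}, Comm. Anal. Geom. {\bf 14} (2006), 969--1026.

\bibitem[Wa]{Wa} F. Waldhausen, {\it On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. {\bf 87} (1968), 56--88.

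\bibitem[Wu]{Wu} Y.-Q. Wu, {\it Immersed surfaces and Seifert fibered surgery on Montesinos knots}, Trans. Amer. Math. Soc. {\bf 365} (2013), 2469--2487.

\end{thebibliography}

\end{document}
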